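\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\Mundo}{\mathfrak{X}^{1}(M)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SA}{{\mathcal A}}
\newcommand{\SB}{{\mathcal B}}
\newcommand{\SC}{{\mathcal C}}
\newcommand{\SD}{{\mathcal D}}
\newcommand{\SN}{{\mathcal N}}
\newcommand{\SO}{{\mathcal O}}
\newcommand{\SP}{{\mathcal S}}
\newcommand{\SU}{{\mathcal U}}
\newcommand{\SV}{{\mathcal V}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Specification for Flows from the Dense Viewpoint]
      {The Specification Property for Flows from the Dense Viewpoint}
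\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37C10, 37D20; Secondary: 37C20, 37D30}
\keywords{Specification Property; Gluing Orbit Property; Anosov Flows}

\begin{abstract}
We show that an isolated set of a $C^1$ vector field $X$ is hyperbolic as soon as its continuation has the weak specification property for a dense set of vector fields near $X$. In particular, in every dimension, the non-Anosov flows with the weak specification property form a nowhere dense set. This strengthens the robust and the generic theorems of Arbieto, Senos and Sodero, and answers a question of Sumi, Varandas and Yamamoto. On the whole manifold, the conclusion remains true if two pieces of orbit of length $T$ are only required to be joined in time $o(T)$. It is false if time $O(T)$ is allowed.
\end{abstract}

\maketitle

\section{Introduction}

A topological property that survives perturbation often forces some structure on the derivative. Robustly transitive surface diffeomorphisms are Anosov, by Ma\~n\'e \cite{M82}, and so are robustly transitive flows on $3$-manifolds, by Doering \cite{D}. In higher dimensions robust transitivity gives a dominated splitting \cite{BDP,BGV}, but hyperbolicity requires a stronger property.

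One may also assume the property only for a residual set of systems. There is a third assumption, weaker than both: that the property holds for a \emph{dense} subset of some open set of systems. A dense set can be meagre, so generic arguments say nothing about it. To exclude density one needs an obstruction which is itself robust.

The property studied here is Bowen's specification \cite{B71,B72}. Its weak form asks that any two pieces of orbit be followed by a single orbit, with a transition time that depends only on the precision. Extending the work of Sakai, Sumi and Yamamoto \cite{SSY} on diffeomorphisms, Arbieto, Senos and Sodero \cite{ASS} proved that an isolated set with the weak specification property $C^1$-robustly is hyperbolic, and that a $C^1$-generic flow with this property is Anosov. Bomfim and Varandas \cite{BV} obtained the robust and generic results on the whole manifold for the weaker gluing orbit property. In these works the obstruction is a non-transverse intersection between invariant manifolds of orbits with different indices. Such intersections can occur for a dense set of systems. This leaves the following question, raised by Sumi, Varandas and Yamamoto \cite{SVY2,SVY1}.

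\begin{question}
Can the weak specification property hold densely outside the hyperbolic flows?
\end{question}

The best previous results that we know depend on partial hyperbolicity. In \cite{SVY2} it is shown that an attractor with a partially hyperbolic splitting $E^s\oplus E^c$ does not have the weak specification property if it contains a critical orbit of index $\dim E^s$ and another one of larger index. This covers the Lorenz attractors. It also shows that the property fails on an open and dense subset of the robustly transitive non-hyperbolic flows in two cases: when the manifold has dimension four, and when the flow is strongly partially hyperbolic with three-dimensional center. Analogous results for diffeomorphisms are in \cite{SVY1}, and for the gluing orbit property in \cite{BTV2}.

We answer the question in the negative, in every dimension and for every isolated set, with or without singularities. No splitting is assumed. The transition time may vary within a bounded range, and the shadowing orbit may be reparametrized. For the whole manifold, and for isolated sets without singularities, we prove more: the transition time may grow sublinearly with the length of the pieces. This is optimal, since linear growth occurs on an open set of non-Anosov flows. We do not know whether the sublinear statement holds for proper isolated sets with singularities.

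The proof has two parts. First, using a theorem of Bochi and Bonatti \cite{BB}, we produce a periodic orbit $p$ whose index is the index of a dominated splitting on the whole set. Then we show that $p$ is robustly incompatible with a periodic orbit $q$ of another index, and with a singularity. The idea of playing a thin stable manifold against a saddle of larger index goes back to Bonatti, D\'{\i}az and Turcat \cite{BDT} and to \cite{SVY1,SVY2}, where it relies on a strong invariant foliation. We have no such foliation, and we follow the displacement between two orbits instead. Near $q$ this is combined with a counting argument: a horseshoe provides exponentially many pasts, and no two of them can be sent to $p$ along the same route.

The paper is organized as follows. The results are stated in section 2, and section 3 contains elementary facts. The obstruction given by periodic orbits is proved in section 4. Section 5 contains the perturbation arguments, and section 6 the obstruction given by singularities. The main theorems are proved in section 7 and the example with linear growth is built in section 8. Section 9 treats shadowing and diffeomorphisms, and lists what remains open.

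\section{Statement of the Results}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\geq3$ with distance $d$, and $\Mundo$ is the space of $C^1$ vector fields with the $C^1$-topology. The flow of $X$ is $X_t$ and its set of singularities is $Sing(X)$. A \emph{critical orbit} is a singularity or a periodic orbit. The \emph{index} of a hyperbolic singularity $\sigma$ is $\dim W^s(\sigma)$. The index of a hyperbolic periodic orbit $p$ is $\dim W^s(p)-1$, the number of contracting eigenvalues of its Poincar\'e map.

For a compact set $U$ let $\Lambda_X(U)=\bigcap_{t\in\R}X_t(U)$. This set is \emph{isolated} if it lies in $\Int U$; the same then holds for $\Lambda_Y(U)$ when $Y$ is near $X$. A compact invariant set $\Lambda$ is \emph{transitive} if $\Lambda=\omega(x)$ for some $x\in\Lambda$. It is \emph{hyperbolic} if there is a continuous invariant splitting $T_\Lambda M=E^s\oplus\langle X\rangle\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. If $M$ is hyperbolic, $X$ is \emph{Anosov}.

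A \emph{reparametrization} is a map $h:\R\to\R$ with $h(0)=0$ and
$$\frac12\leq\frac{h(t)-h(s)}{t-s}\leq2\qquad\text{for all } s\neq t.$$

\begin{definition}\label{d.gap}
Let $\Lambda$ be a nonempty compact invariant set and let $\eps,T>0$. The \emph{gap} $G_\Lambda(\eps,T)\in[0,\infty]$ is the infimum of the numbers $K\geq0$ with the following property. For all $x,y\in\Lambda$ there are $z\in\Lambda$, $\tau\in[0,K]$ and a reparametrization $h$ such that
\begin{align*}
d(X_{h(t)}(z),X_t(x))&\leq\eps\quad\text{for }-T\leq t\leq0,\\
d(X_{\tau+h(t)}(z),X_t(y))&\leq\eps\quad\text{for }0\leq t\leq T.
\end{align*}
We then say that $z$ \emph{glues} $x$ to $y$. The set $\Lambda$ has \emph{bounded gaps} if $\sup_TG_\Lambda(\eps,T)<\infty$ for every $\eps$. It has \emph{sublinear gaps} if $\liminf_{T\to\infty}G_\Lambda(\eps,T)/T=0$ for every $\eps$.
\end{definition}

The gap is nondecreasing in $T$, and it is the same for $X$ and $-X$. The \emph{weak specification property} of \cite{ASS} requires the above with $h$ the identity, for every $T$ and every prescribed $\tau\geq K(\eps)$. So it implies bounded gaps. The gluing orbit property \cite{BV} and its reparametrized version \cite{BTV1} also imply bounded gaps. Specification with a gap function $o(T)$, surveyed in \cite{KLO}, implies sublinear gaps.

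Our main theorem is the following.

\begin{theorem}\label{t.main}
For an isolated set $\Lambda=\Lambda_X(U)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The vector fields $Y$ such that $\Lambda_Y(U)$ has bounded gaps are dense in some neighborhood of $X$.
\item[(b)] $\Lambda$ is a transitive hyperbolic set.
\end{enumerate}
If $\Lambda$ is not a single periodic orbit, they are also equivalent to:
\begin{enumerate}
\item[(c)] The vector fields $Y$ such that $\Lambda_Y(U)$ has the weak specification property are dense in some neighborhood of $X$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the gaps of $X$ itself, and the bound on the gaps need not be uniform in $Y$. Theorem 2.4 of \cite{ASS} obtains hyperbolicity when \emph{every} $Y$ near $X$ has the weak specification property.

\begin{theorem}\label{t.sub}
If $U=M$, or if $\Lambda$ contains no singularity, then theorem \ref{t.main} remains true with ``sublinear gaps'' in place of ``bounded gaps''.
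\end{theorem}

Let $\SA\subset\Mundo$ be the set of transitive Anosov vector fields. Let $\SP$ and $\SP'$ be the sets of vector fields for which $M$ has the weak specification property and sublinear gaps, respectively. The next corollary replaces the residual set of \cite[Theorem 2.6]{ASS} by an open and dense one.

\begin{corollary}\label{c.global}
We have $\Int\overline{\SP}=\Int\overline{\SP'}=\SA$. There is an open and dense set $\SO\subset\Mundo$ such that each $X\in\SO$ satisfies exactly one of the following.
\begin{enumerate}
\item[(i)] $X$ is a transitive Anosov vector field, and $M$ has bounded gaps.
\item[(ii)] There are $\eps,c>0$ such that $G_M(\eps,T)\geq cT$ for all large $T$.
\end{enumerate}
\end{corollary}

The linear bound in (ii) cannot be improved.

\begin{theorem}\label{t.sharp}
There are a closed $4$-manifold $M$, a constant $C$ and a nonempty open set of non-Anosov vector fields on $M$ for which
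$$G_M(\eps,T)\leq C\,(T+\log(1/\eps))\qquad\text{for all }T\geq1\text{ and }0<\eps<1.$$
\end{theorem}

\section{Consequences of Short Gaps}

The first two lemmas adapt Lemma 3.1 and Theorem 3.3 of \cite{ASS}.

\begin{lemma}\label{l.transitive}
If $\Lambda$ has sublinear gaps, then $\alpha(x)=\omega(x)=\Lambda$ for some $x\in\Lambda$.
\end{lemma}

\begin{proof}
All the gaps are finite. Let $A,B$ be open subsets of $\Lambda$, with $a\in A$ and $b\in B$. Gluing $X_T(a)$ to $b$ with small $\eps$ gives an orbit of $\Lambda$ that goes from $A$ to $B$ in time at least $T/2$. Since $T$ is arbitrary, Baire's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{l.intersects}
If $\Lambda$ has bounded gaps and contains two hyperbolic critical orbits $p$ and $q$, then $\Lambda\cap W^u(p)\cap W^s(q)\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix a small $\eps$ and $K>\sup_TG_\Lambda(\eps,T)$. Gluing a point of $p$ to a point of $q$ gives $z_T\in\Lambda$ whose orbit is within $\eps$ of $p$ during $[-T/2,0]$, and within $\eps$ of $q$ during $[K,T/2]$. Any accumulation point of $z_T$ as $T\to\infty$ lies in $W^u(p)\cap W^s(q)$.
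\end{proof}

A \emph{$\delta$-pseudo-orbit} is a right-continuous concatenation of orbit segments of length at least $1$, with jumps smaller than $\delta$. A map $\xi:\R\to M$ of this kind is \emph{$\eps$-shadowed} by $z$ if $d(X_{h(t)}(z),\xi(t))\leq\eps$ for some reparametrization $h$ and all $t$. The set $\Lambda$ has the \emph{shadowing property} if for each $\eps$ there is $\delta$ such that every $\delta$-pseudo-orbit in $\Lambda$ is $\eps$-shadowed by a point of $\Lambda$. The shadowing lemma \cite{B72,Pi} says that this holds for a hyperbolic set, except that the shadowing point need not belong to the set. It does belong to it if the set is isolated.

\begin{lemma}\label{l.shadowing}
A chain transitive set with the shadowing property has bounded gaps.
\end{lemma}

\begin{proof}
Let $\delta$ correspond to $\eps$. By compactness there is $K$ such that any two points $x,y$ of the set are joined by a $\delta$-pseudo-orbit of duration at most $K$. Add the negative orbit of $x$ and the positive orbit of $y$, and shadow. This gives $G_\Lambda(\eps,T)\leq2K$ for all $T$.
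\end{proof}

We now recall the notion of domination. At a regular point $x$ let $N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t:N_x\to N_{X_t(x)}$ is $DX_t$ followed by the orthogonal projection. Thus $\|\psi_t\|\leq\|DX_t\|$, even near singularities. Over an invariant set of regular points, a $\psi_t$-invariant splitting $N=E\oplus F$ is \emph{$\ell$-dominated of index $i$} if $\dim E=i$ and
$$|\psi_tu|\leq\tfrac12|\psi_tv|\qquad\text{for all }t\geq\ell\text{ and all unit vectors }u\in E_x,\ v\in F_x.$$
Unless stated otherwise, $1\leq i\leq n-2$. We use the following standard facts; see \cite{BDP,BGV}. A dominated splitting of a given index is unique and continuous, and the angle between its bundles is bounded below. It \emph{passes to limits}: if $Y^k\to Y$, $x_k\to x$, $Y(x)\neq0$, and the $Y^k$-orbit of $x_k$ has an $\ell$-dominated splitting of index $i$, then these splittings converge to one on the $Y$-orbit of $x$. Finally, writing $v=v^E+v^F$, one sees that for $u\neq0$
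\begin{equation}\label{e.rates}
\begin{aligned}
\liminf_{t\to\infty}\frac1t\log\frac{|\psi_tv|}{|\psi_tu|}&>0&&\text{if }u\in E_x,\ v\notin E_x,\\
\liminf_{t\to\infty}\frac1t\log\frac{|\psi_{-t}v|}{|\psi_{-t}u|}&>0&&\text{if }u\in F_x,\ v\notin F_x.
\end{aligned}
\end{equation}

Let $q$ be a hyperbolic critical orbit of index greater than $i$. Suppose that its $i$ most contracting eigenvalues contract strictly more than the others. The points that converge to $q$ at the rates of these $i$ eigenvalues form the \emph{strong stable manifold} $W^{ss}(q)$. It is a flow-invariant $C^1$ submanifold of $W^s(q)$ of smaller dimension, and its compact parts vary continuously with the vector field \cite{HPS}. If $q$ is periodic, the condition on the eigenvalues holds whenever $q$ has a dominated splitting of index $i$.

\section{Periodic Orbits}

No perturbation is made in this section. We first describe how the displacement between two nearby orbits evolves.

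Let $\Lambda$ be a compact invariant set without singularities. For $x\in\Lambda$ and $y\in M$ close to $x$, the local orbit of $y$ meets the small disc $\exp_x(N_x)$ at a single point $\exp_xv(x,y)$. The map $v$ is continuous, and $|v(x,y)|\leq C_0\,d(x,y)$ for some constant $C_0$. For small $u\in N_x$ put $P_x(u)=v(X_1(x),X_1(\exp_xu))$. Since the flow is $C^1$,
\begin{equation}\label{e.linear}
P_x(u)=\psi_1u+o(|u|)\qquad\text{uniformly in }x\in\Lambda.
\end{equation}
Suppose that $\rho$ is small, $g$ is continuous, and $d(X_s(x),X_{g(s)}(y))\leq\rho$ for $s\in[t,t+1]$. Then
\begin{equation}\label{e.holonomy}
v\big(X_{t+1}(x),X_{g(t+1)}(y)\big)=P_{X_t(x)}\big(v(X_t(x),X_{g(t)}(y))\big).
\end{equation}
Indeed, for $s\in[0,1]$ the points $X_{g(t+s)}(y)$ and $X_{g(t)+s}(y)$ are $O(\rho)$-close. The time between them is continuous in $s$ and vanishes at $s=0$. As there is no singularity nearby, this time stays $O(\rho)$, so the two points lie on the same local orbit.

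\begin{proposition}\label{p.periodic}
Let $\Lambda=\Lambda_X(U)$ be an isolated set without singularities, with a dominated splitting $E\oplus F$ of index $i$. Suppose that $\Lambda$ contains
\begin{enumerate}
\item[(i)] a hyperbolic periodic orbit $p$ of index $i$;
\item[(ii)] a hyperbolic periodic orbit $q$ of index greater than $i$;
\item[(iii)] a transverse homoclinic orbit of $q$ that is not contained in $W^{ss}(q)$.
\end{enumerate}
Then $\liminf_{T\to\infty}G_\Lambda(\eps,T)/T>0$ for some $\eps>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: cones.} By uniqueness, $F$ is the unstable bundle over $p$. Multiplying $X$ by a positive constant does not affect the conclusion. So we may assume that the splitting is $1$-dominated and that $|\psi_1u|\geq4|u|$ for $u\in F_x$, $x\in p$. Let $L\geq1$ bound $|X|$ and $\|\nabla X\|$, and put
$$\SC_x=\{u\in N_x:|u^E|\leq|u^F|\}.$$
By \eqref{e.linear} there is $\rho>0$, small enough for \eqref{e.holonomy}, such that for $x\in\Lambda$ and $u\in\SC_x$ with $|u|\leq C_0\rho$ we have
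\begin{equation}\label{e.cone}
P_x(u)\in\SC_{X_1(x)},\qquad
|P_x(u)^F|\geq
\begin{cases}
e^{-L-1}|u^F|&\text{always},\\
2|u^F|&\text{if }d(x,p)\leq\rho.
\end{cases}
\end{equation}

\emph{Step 2: a horseshoe.} Take $a$ on the homoclinic orbit and $o\in q$ such that $d(X_t(a),X_t(o))$ is at most $\rho/2$ for $t\geq0$ and tends to $0$. Consider the vectors $v(X_k(o),X_k(a))$, $k\geq0$. If they all satisfied $|u^F|\leq|u^E|$, then by \eqref{e.linear} they would decay at least at the weakest rate of $E$ over $q$. This would give $a\in W^{ss}(q)$. So, moving $a$ and $o$ forward, we may assume that $v(o,a)$ is in the interior of $\SC_o$. Hence there are $r>0$ and $\eps\in(0,\rho/8)$ such that
\begin{equation}\label{e.start}
x\in\Lambda,\ d(x,o)\leq2\eps,\ d(y,a)\leq2\eps\quad\Longrightarrow\quad v(x,y)\in\SC_x,\ |v(x,y)^F|\geq r.
\end{equation}
We also require that the $\eps$-neighborhood of $\Lambda$ lie in $U$.

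The union of $q$ and the orbit of $a$ is a hyperbolic set. Let $\delta$ correspond to $\eps$ in the shadowing lemma for this set. Choose $S\geq1$, a multiple of the period of $q$, and $S'>0$ such that $X_S(a)$ and $X_{-S'}(a)$ are at distance less than $\delta/2$ from $o$. Put $R=S+S'$ and consider the two loops
$$\Gamma_0=X_{[0,S]}(o),\qquad\Gamma_1=X_{[-S',S]}(a).$$
For a word $w\in\{0,1\}^m$, let $\xi_w$ be the $\delta$-pseudo-orbit that follows $q$ up to $o$, runs through $\Gamma_{w_1},\dots,\Gamma_{w_m}$, finishing at time $0$, and then follows $q$ again from $o$. The loops are run within the time interval $[-mR,0]$. Let $x_w$ be a point that $\eps$-shadows $\xi_w$. Its orbit stays in $U$, so $x_w\in\Lambda$.

\emph{Step 3: two words that use the same route.} Fix $T$ with $G_\Lambda(\eps,T)<\infty$ and put $K=G_\Lambda(\eps,T)+1$. We will show that $T\leq C_3K$, which proves the proposition. The constants $C_1,C_2,C_3$ do not depend on $T$.

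Cover $M\times[0,K]$ by at most $e^{C_1K}$ boxes, so that two points $(z,\tau)$, $(z',\tau')$ in one box satisfy
\begin{equation}\label{e.box}
d(z,z')\leq\eps e^{-LK},\qquad|\tau-\tau'|\leq\eps/L.
\end{equation}
Let $m$ be the least integer with $2^m>e^{C_1K}$. Then $m\leq C_2K$, so we may assume that $T\geq2mR$ and $T\geq2K+4$.

Fix $y\in p$. For each $w\in\{0,1\}^m$, let $z_w$ glue $x_w$ to $y$, with transition time $\tau_w\leq K$ and reparametrization $h_w$. Composing $h_w$ with the reparametrization from Step 2, we get an increasing homeomorphism $g_w$ of $\R$ with $|g_w(s)|\leq4|s|$ and
$$d(X_{g_w(s)}(z_w),\xi_w(s))\leq2\eps\qquad\text{for }s\in[-mR,0].$$
There are two distinct words $w,w'$ such that $(z,\tau)=(z_w,\tau_w)$ and $(z',\tau')=(z_{w'},\tau_{w'})$ lie in the same box. Let $j$ be the last position where they differ, say $w_j=0$ and $w'_j=1$. The $j$-th loops of $\xi_w$ and $\xi_{w'}$ end at the same time, which we write as $s_0+S$. Then
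$$\xi_w(s_0)=o,\qquad\xi_{w'}(s_0)=a,\qquad d(\xi_w(s),\xi_{w'}(s))\leq\rho/2\quad\text{for }s\in[s_0,0].$$
Put $t_0=g_w(s_0)\geq-4mR$, and define a continuous function on $[t_0,T/2]$ by
$$g(t)=\begin{cases}
g_{w'}(g_w^{-1}(t))&\text{if }t_0\leq t\leq0,\\
t&\text{if }0\leq t\leq\tau,\\
\tau+h_{w'}(h_w^{-1}(t-\tau))&\text{if }\tau\leq t\leq T/2.
\end{cases}$$
We claim that $d(X_t(z),X_{g(t)}(z'))\leq\rho$ on $[t_0,T/2]$. On the first interval this distance is at most $\rho/2+4\eps$. On the second it is at most $\eps$, by \eqref{e.box} and Gronwall's inequality. On the third both orbits follow that of $y$, up to a time shift of at most $\eps/L$, so the distance is at most $3\eps$.

\emph{Step 4: these two orbits must separate.} For the integers $k\geq0$ with $t_0+k\leq T/2$, put $u_k=v(X_{t_0+k}(z),X_{g(t_0+k)}(z'))$. Then $|u_k|\leq C_0\rho$. By \eqref{e.start}, $u_0$ lies in the cone and $|u_0^F|\geq r$. By \eqref{e.holonomy} and \eqref{e.cone}, all the $u_k$ lie in the cone.

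At most $4mR+K+1$ steps start before time $K$, and each multiplies $|u_k^F|$ by at least $e^{-L-1}$. At least $T/2-K-2$ steps take place within $[K,T/2]$. There $X_t(z)$ is $\eps$-close to $p$, so each of them at least doubles $|u_k^F|$. As the projections onto $F$ are uniformly bounded, the quantity
$$r\,e^{-(L+1)(4mR+K+1)}\,2^{T/2-K-2}$$
is bounded independently of $T$. Since $m\leq C_2K$ and $K\geq1$, we get $T\leq C_3K$.
\end{proof}

\section{Consequences of Density}

In this section $U$ is fixed and we write $\Lambda_Y=\Lambda_Y(U)$. We are given an open set $\SU\subset\Mundo$ and a dense subset $\SD\subset\SU$ such that
\begin{equation}\label{e.standing}
\Lambda_Y\subset\Int U\ \text{ for }Y\in\SU,\qquad\Lambda_Y\text{ is transitive for }Y\in\SD.
\end{equation}
A transitive set that contains an attracting or repelling critical orbit coincides with it.

Let $P_*(Y)$ be the set of limits of sequences $x_k\in\gamma_k$, where $\gamma_k\subset U$ is a periodic orbit of $Y^k$ and $Y^k\to Y$. It is a compact invariant subset of $\Lambda_Y$.

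We use the closing lemma \cite{PR} and Hayashi's connecting lemma \cite{H,WX} in the following local form. The orbits produced by these lemmas consist of pieces of the given orbits and of pieces inside thin tubes around them, which is why they stay in $U$.

\begin{theorem}\label{t.closing}
Let $Y\in\SU$.
\begin{enumerate}
\item[(i)] Let $x\in\Lambda_Y$ be regular. Suppose that every neighborhood of $\Lambda_Y$ contains orbit segments of length at least $1$ with both ends arbitrarily close to $x$. Then $x\in P_*(Y)$.
\item[(ii)] If $\Lambda_Y$ is transitive and properly contains a hyperbolic periodic orbit $q$, then there are vector fields arbitrarily close to $Y$ for which $q$ has a homoclinic orbit in $U$.
\end{enumerate}
\end{theorem}

Any critical orbit can be made hyperbolic by an arbitrarily small perturbation supported near it. We also use two local perturbations carried out in the proofs of Theorems 4.3 and 6.2 of \cite{ASS}. Near a non-hyperbolic periodic orbit, one can create two hyperbolic periodic orbits with different indices. Near a non-hyperbolic singularity, one can create a hyperbolic singularity together with a second critical orbit.

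\begin{lemma}\label{l.approx}
Suppose that $\Lambda_Y$ is transitive and is not a critical orbit. Then there are $Y^k\to Y$ and hyperbolic periodic orbits $\gamma_k\subset U$ of $Y^k$, with periods tending to infinity, such that every point of $\Lambda_Y$ is a limit of points $x_k\in\gamma_k$.
\end{lemma}

\begin{proof}
Apply theorem \ref{t.closing}(i) to a point $x\in\Lambda_Y$ with $\omega(x)=\Lambda_Y$, and make the orbits hyperbolic. By continuity of the flow they accumulate on the whole orbit of $x$. Their periods tend to infinity because the orbit of $x$ is not critical.
\end{proof}

\begin{lemma}\label{l.offstrong}
Let $p$ be a hyperbolic periodic orbit and $q$ a hyperbolic critical orbit of $Y\in\SU$, possibly equal, with $\dim W^u(p)+\dim W^s(q)\geq n+1$. Suppose that $W^{ss}(q)$ is defined and that $\Lambda_Y$ contains an orbit of $W^u(p)\cap W^s(q)$ other than $p$. Then $Y$ is in the closure of an open set of vector fields $Z$ with the following property: $\Lambda_Z$ contains a transverse intersection orbit of the continuations of $W^u(p)$ and $W^s(q)$ which is not in the continuation of $W^{ss}(q)$.
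\end{lemma}

\begin{proof}
Take a small flow box, disjoint from $p\cup q$, which the given orbit crosses exactly once. A perturbation inside the box does not move the piece of $W^u(p)$ around the entry point, nor the piece of $W^s(q)$ around the exit point. In the second piece $W^{ss}(q)$ is nowhere dense. So a small change of the transition map of the box sends the entry point into $W^s(q)\setminus W^{ss}(q)$. By the assumption on the dimensions, a small change of its derivative then makes the intersection transverse. The new orbit is close to the old one, hence inside $\Int U$. These properties are open, since compact parts of the three manifolds vary continuously.
\end{proof}

\vspace{0.1in}

{\it A Dominated Index}

\vspace{0.1in}

The following is a special case of the cocycle version of Theorem 2 of Bochi and Bonatti \cite[Section 4]{BB}. It corresponds to the Lyapunov graph that is affine between consecutive dominated indices. Earlier results of this kind are in \cite{BDP,BGV}.

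\begin{theorem}[Bochi--Bonatti]\label{t.BB}
Given $r\geq2$, $B>1$ and $\delta>0$, there is $\ell'$ with the following property. Let $(A_k)$ be a cyclic sequence of at least $\ell'$ isomorphisms between $r$-dimensional Euclidean spaces, with $\|A_k^{\pm1}\|\leq B$. Then $(A_k)$ has a $\delta$-perturbation whose Lyapunov exponents $\chi_1\leq\dots\leq\chi_r$ satisfy $\chi_j=\chi_{j+1}$ whenever $j$ is not the index of an $\ell'$-dominated splitting of $(A_k)$.
\end{theorem}

\begin{lemma}\label{l.index}
Every nonempty open set $\SV_0\subset\Mundo$ contains a nonempty open set $\SV_1$ for which there is $\ell$ as follows. If $\gamma$ is a periodic orbit of $Y\in\SV_1$ of period at least $\ell$, then $\gamma$ is a hyperbolic periodic orbit of some $Z\in\SV_0$, whose index is $0$, $n-1$, or the index of an $\ell$-dominated splitting of $Y$ over $\gamma$.
\end{lemma}

\begin{proof}
Cut $\gamma$ into arcs of duration between $1$ and $2$, and let $A_k$ be the linear Poincar\'e flow along them. By Franks' lemma for flows \cite[Theorem A.1]{BGV}, there are a bounded open set $\SV_1\subset\SV_0$ and $\delta>0$ such that, for $Y\in\SV_1$, every $2\delta$-perturbation of $(A_k)$ is realized by some $Z\in\SV_0$ equal to $Y$ on $\gamma$. The maps $A_k^{\pm1}$ are uniformly bounded. Apply theorem \ref{t.BB}, and multiply the resulting maps by a scalar close to $1$ so that no exponent vanishes. The number $j$ of negative exponents is then $0$ or $n-1$, or else $\chi_j<\chi_{j+1}$. In the last case $(A_k)$ has an $\ell'$-dominated splitting of index $j$. This is an $\ell$-dominated splitting for the flow, where $\ell$ depends only on $\ell'$ and on the bound for $\SV_1$.
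\end{proof}

\begin{proposition}\label{p.dominated}
Let $\SU_0\subset\SU$ be a nonempty open set of vector fields having at least two critical orbits in $U$. Then there are a nonempty open set $\SV\subset\SU_0$ and $i\in\{1,\dots,n-2\}$ such that:
\begin{enumerate}
\item[(i)] every $Y\in\SV$ has a hyperbolic periodic orbit of index $i$ in $U$;
\item[(ii)] every $Y\in\SV\cap\SD$ has a dominated splitting of index $i$ over $\Lambda_Y\setminus Sing(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $j\in\{1,\dots,n-2\}$ \emph{uniform} on an open set if, for some $\ell$, all hyperbolic periodic orbits in $U$ of all vector fields in that set have an $\ell$-dominated splitting of index $j$. Choose a nonempty open set $\SV_0\subset\SU_0$ whose set $I$ of uniform indices is maximal. Then no $j\notin I$ is uniform on a nonempty open subset of $\SV_0$.

Let $\SV_1$ and $\ell$ be given by lemma \ref{l.index}. For $j\in\{1,\dots,n-2\}\setminus I$, let $\SB_j$ be the set of $Y\in\SV_1$ having a hyperbolic periodic orbit in $U$ with no $\ell$-dominated splitting of index $j$. It is dense in $\SV_1$ by the choice of $\SV_0$. It is open because $\ell$-domination passes to limits. So we can choose $Y\in\SD\cap\SV_1$ in all the sets $\SB_j$.

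Let $\gamma_k$ be the orbits given by lemma \ref{l.approx} for $Y$. They accumulate on every periodic orbit of $Y$ in $U$. Hence, for large $k$, $\gamma_k$ has no $\ell$-dominated splitting of index $j\notin I$. By lemma \ref{l.index}, some $Z\in\SV_0$ has a hyperbolic periodic orbit in $U$ of index $i\in I\cup\{0,n-1\}$. This orbit persists on a neighborhood $\SV\subset\SV_0$ of $Z$.

The set $\SV$ meets $\SD$, and a transitive set with two critical orbits contains no attracting or repelling orbit. Therefore $i\in I$. Item (ii) follows from lemma \ref{l.approx} by passing to the limit.
\end{proof}

\vspace{0.1in}

{\it A Criterion for Hyperbolicity}

\vspace{0.1in}

We need three results from the work on the stability conjecture. In this subsection one bundle of a dominated splitting may be trivial. We write $\mu_\gamma$ for the invariant probability measure on a periodic orbit $\gamma$.

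\begin{theorem}\label{t.tools}
Let $X\in\SU$, and suppose that $\Lambda_X$ contains no singularity.
\begin{enumerate}
\item[(i)] \emph{(Liao \cite{L79}, Ma\~n\'e \cite[Lemma II.3]{M82}.)} Suppose that all periodic orbits in $U$ of all vector fields near $X$ are hyperbolic. Then there are $\ell,\eta>0$ and a neighborhood of $X$ in which the hyperbolic splitting $E\oplus F$ of every such orbit $\gamma$ is $\ell$-dominated and satisfies, with $\mu=\mu_\gamma$,
\begin{equation}\label{e.average}
\int\log\|\psi_\ell|_E\|\,d\mu\leq-\eta,\qquad\int\log\|\psi_{-\ell}|_F\|\,d\mu\leq-\eta.
\end{equation}
\item[(ii)] \emph{(Ma\~n\'e \cite{M82}, Wen \cite{W}.)} For each ergodic measure $\mu$ on $\Lambda_X$ there are $Y^k\to X$ and periodic orbits $\gamma_k$ of $Y^k$ such that $\mu_{\gamma_k}\to\mu$ weakly and $\gamma_k\to\supp\mu$ in the Hausdorff topology.
\item[(iii)] \emph{(Liao \cite{L85}; see also \cite{HW,Wu}.)} Suppose that the support of an ergodic measure $\mu$ on $\Lambda_X$ has a dominated splitting $E\oplus F$, with negative exponents on $E$ and positive exponents on $F$. Then every neighborhood of $\supp\mu$ contains a periodic orbit of $X$.
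\end{enumerate}
\end{theorem}

Item (i) is a statement about periodic linear cocycles combined with Franks' lemma, so it applies to the orbits in $U$. The finitely many orbits of short period are included by enlarging $\ell$.

\begin{proposition}\label{p.hyperbolic}
Suppose that, for each $Y\in\SU$, the set $\Lambda_Y$ contains no singularity and its periodic orbits are hyperbolic with a common index. Then $\Lambda_X$ is a transitive hyperbolic set for every $X\in\SU$.
\end{proposition}

\begin{proof}
The set $\Lambda_X$ is nonempty, since $\Lambda_Y\neq\emptyset$ for $Y\in\SD$. Let $\mu$ be an ergodic measure on it. Take orbits $\gamma_k$ as in theorem \ref{t.tools}(ii), all of the same index. They lie in $U$ for large $k$. Passing to the limit in theorem \ref{t.tools}(i), we get a dominated splitting of that index over $\supp\mu$ satisfying \eqref{e.average}. By theorem \ref{t.tools}(iii), $X$ has a periodic orbit in $U$. Let $i$ be its index.

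This orbit persists. So all periodic orbits in $U$ of all vector fields near $X$ have index $i$. Hence $P_*(X)$ has an $\ell$-dominated splitting $E\oplus F$ of index $i$, and \eqref{e.average} holds for this splitting and every ergodic measure on $P_*(X)$. By compactness, $E$ is uniformly contracted and $F$ is uniformly expanded. As there is no singularity, $P_*(X)$ is a hyperbolic set \cite{D}.

Suppose that there is $x\in\Lambda_X\setminus P_*(X)$. By theorem \ref{t.closing}(i), $\alpha(x)$ and $\omega(x)$ lie in $P_*(X)$. So the vectors of $N_x$ contracted in the future form a space of dimension $i$, and those contracted in the past form a space of dimension $n-1-i$. The point $x$ is not recurrent. So we can make these spaces transverse by an arbitrarily small perturbation supported near $x$ and vanishing on its orbit. For the new vector field $X'$, the closure of the orbit of $x$ is a hyperbolic set, and it persists. Thus, for $Y\in\SD$ close to $X'$, the set $\Lambda_Y$ has a point close to $x$. By theorem \ref{t.closing}(i) and transitivity, $\Lambda_Y=P_*(Y)$. Letting $X'\to X$ we get $x\in P_*(X)$, a contradiction.

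So $\Lambda_X$ is an isolated hyperbolic set. By structural stability it is orbit equivalent to $\Lambda_Y$ for $Y\in\SD$ close to $X$, and therefore it is transitive.
\end{proof}

\section{Singularities}

Let $\sigma$ be a hyperbolic singularity of $X$ of index $s$. Put $A=DX(\sigma)$ and let $\lambda_1\leq\dots\leq\lambda_n$ be the real parts of its eigenvalues. We work in a chart centered at $\sigma$. The first lemma locates a dominated splitting along $W^u(\sigma)$; arguments of this type appear in \cite{D,LGW}.

\begin{lemma}\label{l.perron}
Let $z\in W^u(\sigma)\setminus\{\sigma\}$, and suppose that the orbit of $z$ has a dominated splitting $E\oplus F$ of index $i<s$. Then $\lambda_i<\lambda_{i+1}$. Moreover, $F_z$ contains every $u\in N_z$ such that $\limsup_{t\to\infty}\frac1t\log|DX_{-t}u|<-\lambda_i$.
\end{lemma}

\begin{proof}
Along the negative orbit of $z$, the coefficients of the variational equation converge to $A$. Perron's theorem on such equations \cite[Chapter X, Section 11]{Ha} gives three facts.
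\begin{itemize}
\item For $u\in T_zM\setminus\{0\}$, the limit $\chi(u)=\lim_{t\to\infty}\frac1t\log|DX_{-t}u|$ exists and is one of the numbers $-\lambda_j$.
\item The subspace $V_c=\{\chi\leq c\}$ has codimension $\#\{j:\lambda_j<-c\}$.
\item The direction of $DX_{-t}u$ approaches the sum of the generalized eigenspaces of $A$ with real part $-\chi(u)$.
\end{itemize}
Since $\chi(X(z))<0$, the flow direction approaches the unstable space of $A$.

For $u\in N_z$ put $\chi^N(u)=\limsup_{t\to\infty}\frac1t\log|\psi_{-t}u|\leq\chi(u)$. If $\chi(u)>0$, the direction of $DX_{-t}u$ approaches the stable space of $A$. Its angle with the flow is then bounded below, and $\chi^N(u)=\chi(u)$. So for $c\geq0$ we have $\{\chi^N\leq c\}=V_c\cap N_z$. As $X(z)\in V_c$, this space has codimension $\#\{j:\lambda_j<-c\}$ in $N_z$.

By \eqref{e.rates}, $F_z=\{\chi^N\leq c_0\}$, where $c_0$ is the maximum of $\chi^N$ on $F_z$. The space $\{\chi^N\leq0\}$ has codimension $s>i$, so $c_0>0$. Comparing codimensions, we get $\lambda_i<-c_0\leq\lambda_{i+1}$. Finally, if $\chi(u)<-\lambda_i$, then $\chi(u)\leq-\lambda_{i+1}\leq c_0$, so $u\in F_z$.
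\end{proof}

\begin{proposition}\label{p.singular}
Let $\Lambda$ be a compact invariant set with bounded gaps, with a dominated splitting of index $i$ over $\Lambda\setminus Sing(X)$. Suppose that $\Lambda$ contains a hyperbolic periodic orbit $p$ of index $i$ and a hyperbolic singularity $\sigma$ of index greater than $i$. Then $\lambda_i<\lambda_{i+1}$, and
$$\Lambda\cap W^s(\sigma)\subset W^{ss}(\sigma).$$
\end{proposition}

\begin{proof}
By lemma \ref{l.intersects}, $\Lambda$ contains a regular point of $W^u(\sigma)$. So $\lambda_i<\lambda_{i+1}<0$ by lemma \ref{l.perron}. Fix $b$ with $\lambda_i<-b<\lambda_{i+1}$, and let $\R^n=E^{ss}\oplus E^{cu}$ be the corresponding spectral splitting of $A$. Choose $\eta>0$ and an inner product for which the two spaces are orthogonal and
$$\langle Au,u\rangle\leq(-b-3\eta)|u|^2\ \text{ on }E^{ss},\qquad\langle Au,u\rangle\geq(-b+3\eta)|u|^2\ \text{ on }E^{cu}.$$
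Let $B$ be a closed ball centered at $\sigma$ on which $\|DX-A\|\leq\eta$. Take it so small that a point whose negative orbit stays in $B$ belongs to $W^u(\sigma)$. Put $\SC=\{u:|u^{ss}|\leq|u^{cu}|\}$.

The difference $\Delta(t)$ of two distinct orbit segments in $B$ satisfies $|\dot\Delta-A\Delta|\leq\eta|\Delta|$. Hence
\begin{align*}
\tfrac{d}{dt}|\Delta^{cu}|&\geq(-b+\eta)|\Delta^{cu}|\quad\text{when }\Delta\in\SC,\\
\tfrac{d}{dt}|\Delta^{ss}|&\leq(-b-\eta)|\Delta^{ss}|\quad\text{when }\Delta\notin\Int\SC.
\end{align*}
So once $\Delta$ is in $\SC$ it stays there, and
\begin{equation}\label{e.secant}
\Delta(-t_1)\in\SC\quad\Longrightarrow\quad|\Delta(-t)|\leq2e^{bt}|\Delta(0)|\quad\text{for }0\leq t\leq t_1.
\end{equation}
Also, a positive orbit in $B$ that never enters $\Int\SC$ converges to $\sigma$ faster than $e^{-bt}$, so it lies in $W^{ss}(\sigma)$.

Suppose that there is $a\in\Lambda\cap W^s(\sigma)\setminus W^{ss}(\sigma)$. Moving $a$ forward, we may assume that $a\in\Int\SC$ and that its positive orbit lies in $\frac12B$. Choose $\eps>0$ so small that:
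\begin{itemize}
\item the closed $\eps$-neighborhood of $\frac12B$ lies in $\frac34B$;
\item $x-x'\in\SC\setminus\{0\}$ whenever $d(x,a)\leq\eps$ and $d(x',\sigma)\leq\eps$;
\item a point whose positive orbit stays within $\eps$ of $p$ lies in a fixed compact local stable manifold of $p$.
\end{itemize}
Let $K>\sup_TG_\Lambda(\eps,T)$. For each $k$, glue $X_k(a)$ to a point of $p$ and let $T\to\infty$. By compactness we get $z_k\in\Lambda$ and $t_k\in[k/2,2k]$ such that
$$d(X_{-t_k}(z_k),a)\leq\eps,\qquad X_{[-t_k,0]}(z_k)\subset\tfrac34B,\qquad d(X_t(z_k),p)\leq\eps\ \text{ for }t\geq K.$$
We may assume that $z_k\to z$. Then $z\in\Lambda\cap W^u(\sigma)\cap W^s(p)$, so $z$ is regular. Since $K$ does not depend on $k$, the points $z$ and $z_k$ all lie in the interior of one compact embedded piece $W$ of $W^s(p)$.

Slide $z_k$ along its orbit by a time $\theta_k\to0$, to a point $z'_k=\exp_zu_k\in W$ with $u_k\in N_z$ and $u_k\to0$. Put
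$$t'_k=t_k+\theta_k,\qquad\Delta_k(t)=X_t(z'_k)-X_t(z)\quad\text{for }t\in[-t'_k,0].$$
For large $k$ both orbit segments lie in $B$. Since $X_{-t'_k}(z)\to\sigma$, we also have $\Delta_k(-t'_k)\in\SC\setminus\{0\}$. In particular $u_k\neq0$. Let $u$ be an accumulation point of $u_k/|u_k|$. It is a unit vector in $N_z\cap T_zW$.

Dividing \eqref{e.secant} by $|u_k|$ and passing to the limit, we get $|DX_{-t}u|\leq Ce^{bt}$ for some $C$ and all $t\geq0$. As $b<-\lambda_i$, lemma \ref{l.perron} gives $u\in F_z$. The positive orbit of $z$ converges to $p$, where $F$ is the unstable bundle. By continuity of $F$, $|\psi_tu|\to\infty$ as $t\to\infty$. But $u$ is tangent to $W^s(p)$, so $|\psi_tu|$ is bounded for $t\geq0$. This is a contradiction.
\end{proof}

On the whole manifold, domination alone excludes saddle singularities. This goes back to Doering \cite{D} and Vivier \cite{V}; we include a proof.

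\begin{lemma}\label{l.vivier}
If $X$ has a hyperbolic singularity $\sigma$ with $\lambda_1<0<\lambda_n$, then there is no dominated splitting over $M\setminus Sing(X)$.
\end{lemma}

\begin{proof}
Let $w_-$ and $w_+$ be nonzero real parts of eigenvectors of $A$, for eigenvalues with real parts $\lambda_1$ and $\lambda_n$. Put $w=w_-+w_+$. As $r\to0$, the flow direction at the point $rA^{-1}w$ tends to $\R w$. So, on bounded time intervals, the linear Poincar\'e flow along its orbit converges to the cocycle $\bar\psi_t$ induced by $e^{tA}$ on the spaces $T_\sigma M/\R e^{tA}w$. A dominated splitting over $M\setminus Sing(X)$ would give, in the limit, a dominated splitting $E\oplus F$ for $\bar\psi_t$.

Let $u\neq0$ be the class of $w_-$, which is also the class of $-w_+$. Its forward exponent is at most $\lambda_1$. Every nonzero class has forward exponent at least $\lambda_1$, because $\|\bar\psi_t^{-1}\|\leq\|e^{-tA}\|$. By \eqref{e.rates}, $u\in E$. The same argument in negative time, using $w_+$, gives $u\in F$. This is a contradiction.
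\end{proof}

\section{Proofs for the Dense Case}

\begin{proof}[Proof of theorems \ref{t.main} and \ref{t.sub}]
We first show that (a) implies (b). Let $\SU$ be an open neighborhood of $X$ on which $\Lambda_Y=\Lambda_Y(U)\subset\Int U$, and let $\SD\subset\SU$ be the dense set given by (a). There are three situations.
\begin{enumerate}
\item[(A)] $\Lambda_Y$ has bounded gaps for $Y\in\SD$.
\item[(B)] $U=M$, and $M$ has sublinear gaps for $Y\in\SD$.
\item[(C)] $\Lambda_X$ has no singularity, and $\Lambda_Y$ has sublinear gaps for $Y\in\SD$.
\end{enumerate}
In each of them \eqref{e.standing} holds, by lemma \ref{l.transitive}. We denote a hyperbolic critical orbit and its continuations by the same letter.

\emph{Step 1: in situations (A) and (B), no $Y\in\SU$ has both a hyperbolic singularity and a periodic orbit in $U$.}

Otherwise, after making the periodic orbit hyperbolic, both persist on an open set $\SU_0$. Let $\sigma$ be the singularity and $s$ its index. Let $\SV$ and $i$ be given by proposition \ref{p.dominated}. Take $Y\in\SV\cap\SD$, and let $p$ be a hyperbolic periodic orbit of $Y$ in $U$ of index $i$. By transitivity, $\sigma$ is a saddle. In situation (B) this contradicts lemma \ref{l.vivier}.

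Consider situation (A). Reversing time replaces $(s,i)$ by $(n-s,n-1-i)$, so we may assume that $s>i$. By proposition \ref{p.singular}, $W^{ss}(\sigma)$ is defined. By lemma \ref{l.intersects}, $\Lambda_Y$ contains an orbit of $W^u(p)\cap W^s(\sigma)$. Moreover,
$$\dim W^u(p)+\dim W^s(\sigma)=n-i+s\geq n+1.$$
By lemma \ref{l.offstrong}, there is a nonempty open set of $Z\in\SV$ for which $\Lambda_Z$ meets $W^s(\sigma)\setminus W^{ss}(\sigma)$. This open set meets $\SD$, which contradicts proposition \ref{p.singular}.

\emph{Step 2: if $\Lambda_X$ contains a singularity $\sigma$, then $\sigma$ is hyperbolic and $\Lambda_X=\{\sigma\}$.}

We are in situation (A) or (B). No $Y\in\SU$ has a hyperbolic singularity and a second singularity in $U$. Indeed, we could make the second one hyperbolic, move to a nearby element of $\SD$, and create a periodic orbit in $U$ by lemma \ref{l.approx}. This would contradict Step 1.

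So a hyperbolic singularity in $U$ is always the only critical orbit in $U$. By the local perturbation recalled after theorem \ref{t.closing}, $\sigma$ is hyperbolic. By Step 1, $P_*(X)=\emptyset$.

Suppose that $x\in\Lambda_X\setminus\{\sigma\}$. By theorem \ref{t.closing}(i), $\alpha(x)$ and $\omega(x)$ contain no regular point. So the orbit of $x$ is a homoclinic loop of $\sigma$. By the Hartman--Grobman theorem, there are orbits that start arbitrarily close to $x$, pass by $\sigma$, and return arbitrarily close to $x$, while staying arbitrarily close to the loop. Theorem \ref{t.closing}(i) gives $x\in P_*(X)$, a contradiction.

Step 2 proves (b) when $\Lambda_X$ contains a singularity, and shows that this case does not occur if $U=M$. From now on, shrinking $\SU$, we assume that no $\Lambda_Y$ with $Y\in\SU$ contains a singularity. In all three situations $\Lambda_Y$ has sublinear gaps for $Y\in\SD$.

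\emph{Step 3: no $Y\in\SU$ has two hyperbolic periodic orbits of different indices in $U$.}

Otherwise they persist on an open set $\SU_0$. Let $\SV$ and $i$ be given by proposition \ref{p.dominated}, and take $Y\in\SV\cap\SD$. One of the two orbits, say $q$, has index different from $i$. Reversing time if necessary, we may assume that its index is greater than $i$. By domination, $W^{ss}(q)$ is defined for $Y$ and for nearby vector fields.

By theorem \ref{t.closing}(ii) and lemma \ref{l.offstrong}, there is a nonempty open set of $Z\in\SV$ for which $\Lambda_Z$ contains a transverse homoclinic orbit of $q$ outside $W^{ss}(q)$. Take $Z\in\SD$ in this open set. Then $\Lambda_Z$ satisfies all the hypotheses of proposition \ref{p.periodic}, so it does not have sublinear gaps. This is a contradiction.

\emph{Step 4: conclusion.} By Step 3 and the other local perturbation recalled after theorem \ref{t.closing}, all periodic orbits in $U$ of every $Y\in\SU$ are hyperbolic. For each $Y$ they have a common index. Proposition \ref{p.hyperbolic} gives (b).

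\smallskip

Now assume (b). For all $Y$ near $X$, the set $\Lambda_Y$ is isolated, hyperbolic and transitive. It has bounded gaps by lemma \ref{l.shadowing}, which gives (a).

Clearly (c) implies (a). It remains to deduce (c) from (b) when $\Lambda$ is not a periodic orbit. If $\Lambda$ is a singularity, (c) is trivial. Otherwise $\Lambda_Y$ contains two periodic orbits. Multiplying $Y$ by a function close to $1$, we make their periods rationally independent. Then $\Lambda_Y$ is not a suspension with constant return time. By Bowen's theorems \cite{B72} (see also \cite[Section 18.3]{KH}), it is topologically mixing and has the weak specification property.
\end{proof}

\begin{proof}[Proof of corollary \ref{c.global}]
Theorems \ref{t.main} and \ref{t.sub} with $U=M$ give
$$\SA\subset\Int\overline{\SP}\subset\Int\overline{\SP'}\subset\SA.$$
Put $\SO=\SA\cup(\Mundo\setminus\overline{\SP'})$. Its complement is the boundary of the closed set $\overline{\SP'}$, so $\SO$ is open and dense. The elements of $\SA$ satisfy (i) by lemma \ref{l.shadowing}. The other elements of $\SO$ are not in $\SP'$, which means that they satisfy (ii).
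\end{proof}

\section{Proof of the Linear Bound}

We prove theorem \ref{t.sharp} by suspending Ma\~n\'e's derived from Anosov diffeomorphism \cite{M78}. The argument keeps track of time in the proof of transitivity given by Bonatti and Viana \cite{BoV}.

Let $A$ be the square of the companion matrix of $x^3-5x^2+6x-1$. It is an automorphism of $\mathbb T^3$ with $13$ fixed points, and its eigenvalues satisfy
$$0<\mu_1<\tfrac1{10},\qquad2<\mu_2<3,\qquad\mu_3>10.$$
Use the flat metric for which the eigenvectors $e_1,e_2,e_3$ are orthonormal. Let $B$ be the open ball of radius $\rho$ centered at $0$. Take $\rho$ so small that balls of radius $20\rho$ are embedded and $2B$ contains no other fixed point.

Let $\SC^s$, $\SC^u$ and $\SC^{cu}$ be the cones of width $\kappa$ around $e_1$, $e_3$ and $\langle e_2,e_3\rangle$. Lines parallel to $e_1$ are dense in $\mathbb T^3$. So we can choose $R$ large and then $\kappa<1/100$ small such that:
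\begin{enumerate}
\item[($*$)] every curve of length $R$ tangent to $\SC^s$ meets every disc of inner radius $\rho$ tangent to $\SC^{cu}$.
\end{enumerate}
Define
$$f(x)=Ax+\delta\,\beta(x_2/\delta)\,\varphi(x_1,x_3)\,e_2.$$
Here $\varphi$ is a smooth function with values in $[0,1]$, supported in the disc of radius $\rho/2$, with $\varphi(0)=1$. The function $\beta$ is smooth and compactly supported, with $\beta(0)=0$ and $\frac12=\mu_2+\beta'(0)\leq\mu_2+\beta'\leq3$. For small $\delta$, $f$ is a diffeomorphism equal to $A$ outside $B$. Its derivative is $O(\delta)$-close to a diagonal matrix with entries $\mu_1$, a number in $[\frac12,3]$, and $\mu_3$. So every $g$ in some $C^1$-neighborhood $\SN$ of $f$ has the following properties.
\begin{itemize}
\item $Dg$ preserves $\SC^u$ and expands its vectors by at least $5$. The same holds for $Dg^{-1}$ and $\SC^s$.
\item $Dg$ preserves $\SC^{cu}$, and outside $B$ it expands its vectors by at least $2$.
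\item $g$ has hyperbolic fixed points of indices $1$ and $2$. In particular, $g$ is not Anosov.
\end{itemize}

\begin{lemma}\label{l.balls}
There is $C$ such that, for every $g\in\SN$ and any two balls $B_1,B_2$ of radius $r<\rho$, we have $g^k(B_1)\cap B_2\neq\emptyset$ for some $0\leq k\leq C\log(1/r)$.
\end{lemma}

\begin{proof}
A curve of length $10\rho$ tangent to $\SC^u$ is almost straight, so it contains an arc of length $2\rho$ disjoint from $2B$. The image of this arc has length at least $10\rho$. By induction, the curve contains a point whose positive orbit avoids $2B$.

Take the segment of length $r$ parallel to $e_3$ and centered at the center of $B_1$. After $k_1=O(\log(1/r))$ iterates its length is at least $10\rho$. So it contains a point $x$ with $g^k(x)\notin2B$ for all $k\geq k_1$. The flat disc of radius $r/2$ centered at $x$ and parallel to $\langle e_2,e_3\rangle$ lies in $B_1$. Its image by $g^{k_1}$ is tangent to $\SC^{cu}$ and has inner radius at least $r^{O(1)}$ around $g^{k_1}(x)$.

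For $k\geq k_1$, a disc of radius at most $\rho$ around $g^k(x)$ misses $B$. So the inner radius doubles at each step until it reaches $\rho$, which takes $O(\log(1/r))$ more steps. On the other hand, a negative iterate of $B_2$ of order $O(\log(1/r))$ contains a curve of length $R$ tangent to $\SC^s$. Now apply ($*$).
\end{proof}

\begin{proof}[Proof of theorem \ref{t.sharp}]
Let $X$ be the suspension of $f$. Every $Y$ near $X$ has a global cross-section $\mathbb T^3$, with return map in $\SN$ and return time at most $2$. In particular, $Y$ is not Anosov. The forward and the backward projections of an $r$-ball of $M$ to the section each contain a ball of radius comparable to $r$. By lemma \ref{l.balls}, for small $r$ and any $x,y\in M$, there are $z$ and $0\leq\tau=O(\log(1/r))$ such that $d(z,x)\leq r$ and $d(Y_\tau(z),y)\leq r$.

Let $L$ bound $\|\nabla Y\|$ near $X$, and take $r$ a small fixed multiple of $\eps e^{-LT}$. By Gronwall's inequality, $z$ glues $x$ to $y$ with $h$ the identity. This gives the stated bound.
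\end{proof}

\section{Further Remarks}

By lemma \ref{l.shadowing} and corollary \ref{c.global}, a chain transitive vector field in $\SO$ has the shadowing property if and only if it is Anosov. Earlier results on the absence of shadowing in the presence of different indices are due to Bonatti, D\'{\i}az and Turcat \cite{BDT}, Yuan and Yorke \cite{YY}, and Abdenur and D\'{\i}az \cite{AD}.

For a diffeomorphism, define the gap as in definition \ref{d.gap}, with integer times and no reparametrization. The following extends to every dimension the conclusion that \cite{SVY1} reaches for specification in dimension three.

\begin{theorem}
On a closed connected manifold of dimension at least two, there is a $C^1$-open and dense set of diffeomorphisms in which every diffeomorphism with sublinear gaps is Anosov.
\end{theorem}

\begin{proof}
Anosov diffeomorphisms form an open set. So it suffices to show that a $C^\infty$ diffeomorphism $f$ is Anosov if sublinear gaps are dense near $f$. Let $X$ be the suspension of $f$. For $Y$ near $X$, the return map $f_Y$ is close to $f$ and the return time lies in $[\frac34,\frac54]$. If $f_Y$ has sublinear gaps, then so does $Y$: match the return times by a piecewise linear reparametrization.

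Let $Y$ be smooth and let $g$ be $C^1$-close to $f_Y$. Write $g=f_Y\circ\phi$ with $\phi(x)=\exp_x\zeta(x)$, where $\zeta$ is $C^1$-small. Consider the isotopy $\phi_s(x)=\exp_x(\beta(s)\zeta(x))$, where $\beta$ is a smooth step function from $0$ to $1$. Its generator $(\partial_s\phi_s)\circ\phi_s^{-1}$ is $C^1$ in $(s,x)$ and $C^1$-small. Adding it to $Y$ in a flow box over the section gives a vector field $Z$ close to $Y$ with $f_Z=g$. Hence sublinear gaps are dense near $X$. By theorem \ref{t.sub}, $X$ is Anosov, and so is $f$.
\end{proof}

Two problems are left open. The first is whether theorem \ref{t.sub} holds for a proper isolated set with a singularity. The proof of proposition \ref{p.singular} needs the transition time to be bounded, so that all the points $z_k$ lie in one compact piece of $W^s(p)$.

The second is the $C^r$-topology for $r\geq2$. Propositions \ref{p.periodic} and \ref{p.singular} involve no perturbation and apply there, but the tools of section 5 do not. A $C^r$ version of theorem \ref{t.main} for diffeomorphisms would prove the $C^r$ stability conjecture for those that are conjugate to a transitive Anosov diffeomorphism.

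\begin{thebibliography}{99}

\bibitem{AD} F. Abdenur and L. J. D\'{\i}az, \emph{Pseudo-orbit shadowing in the $C^1$ topology}, Discrete Contin. Dyn. Syst. 17 (2007).

\bibitem{ASS} A. Arbieto, L. Senos and T. Sodero, \emph{The specification property for flows from the robust and generic viewpoint}, J. Differential Equations 253 (2012); arXiv:1101.3445.

\bibitem{BB} J. Bochi and C. Bonatti, \emph{Perturbation of the Lyapunov spectra of periodic orbits}, Proc. Lond. Math. Soc. 105 (2012); arXiv:1004.5029.

\bibitem{BTV1} T. Bomfim, M. J. Torres and P. Varandas, \emph{Topological features of flows with the reparametrized gluing orbit property}, J. Differential Equations 262 (2017).

\bibitem{BTV2} T. Bomfim, M. J. Torres and P. Varandas, \emph{The gluing orbit property and partial hyperbolicity}, J. Differential Equations 272 (2021).

\bibitem{BV} T. Bomfim and P. Varandas, \emph{The gluing orbit property, uniform hyperbolicity and large deviations principles for semiflows}, J. Differential Equations 267 (2019); arXiv:1507.03905.

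\bibitem{BDP} C. Bonatti, L. J. D\'{\i}az and E. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003).

\bibitem{BDT} C. Bonatti, L. J. D\'{\i}az and G. Turcat, \emph{Pas de ``shadowing lemma'' pour les dynamiques partiellement hyperboliques}, C. R. Acad. Sci. Paris 330 (2000).

\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, \emph{Perturbations of the derivative along periodic orbits}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem{BoV} C. Bonatti and M. Viana, \emph{SRB measures for partially hyperbolic systems whose central direction is mostly contracting}, Israel J. Math. 115 (2000).

\bibitem{B71} R. Bowen, \emph{Periodic points and measures for Axiom A diffeomorphisms}, Trans. Amer. Math. Soc. 154 (1971).

\bibitem{B72} R. Bowen, \emph{Periodic orbits for hyperbolic flows}, Amer. J. Math. 94 (1972).

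\bibitem{D} C. Doering, \emph{Persistently transitive vector fields on three-dimensional manifolds}, in Dynamical Systems and Bifurcation Theory, Pitman Res. Notes Math. Ser. 160 (1987).

\bibitem{HW} B. Han and X. Wen, \emph{A shadowing lemma for quasi-hyperbolic strings of flows}, J. Differential Equations 264 (2018).

\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{H} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. 145 (1997).

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{KLO} D. Kwietniak, M. {\L}\c{a}cka and P. Oprocha, \emph{A panorama of specification-like properties and their consequences}, Contemp. Math. 669 (2016); arXiv:1503.07355.

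\bibitem{LGW} M. Li, S. Gan and L. Wen, \emph{Robustly transitive singular sets via approach of an extended linear Poincar\'e flow}, Discrete Contin. Dyn. Syst. 13 (2005).

\bibitem{L79} S. Liao, \emph{A basic property of a certain class of differential systems}, Acta Math. Sinica 22 (1979).

\bibitem{L85} S. Liao, \emph{Some uniformity properties of ordinary differential systems and a generalization of an existence theorem for periodic orbits}, Acta Sci. Natur. Univ. Pekinensis (1985).

\bibitem{M78} R. Ma\~n\'e, \emph{Contributions to the stability conjecture}, Topology 17 (1978).

\bibitem{M82} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982).

\bibitem{Pi} S. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{PR} C. Pugh and C. Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems 3 (1983).

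\bibitem{SSY} K. Sakai, N. Sumi and K. Yamamoto, \emph{Diffeomorphisms satisfying the specification property}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{SVY2} N. Sumi, P. Varandas and K. Yamamoto, \emph{Specification and partial hyperbolicity for flows}, Dyn. Syst. 30 (2015); arXiv:1502.00745.

\bibitem{SVY1} N. Sumi, P. Varandas and K. Yamamoto, \emph{Partial hyperbolicity and specification}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1307.1182.

\bibitem{V} T. Vivier, \emph{Flots robustement transitifs sur les vari\'et\'es compactes}, C. R. Math. Acad. Sci. Paris 337 (2003).

\bibitem{W} L. Wen, \emph{On the $C^1$ stability conjecture for flows}, J. Differential Equations 129 (1996).

\bibitem{WX} L. Wen and Z. Xia, \emph{$C^1$ connecting lemmas}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Wu} W. Wu, \emph{The Lyapunov exponents of hyperbolic measures for $C^1$ vector fields with dominated splitting}, arXiv:2512.24911.

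\bibitem{YY} G.-C. Yuan and J. A. Yorke, \emph{An open set of maps for which every point is absolutely nonshadowable}, Proc. Amer. Math. Soc. 128 (2000).

\end{thebibliography}

\end{document}
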